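# Conserved words and bounds on magnetization dynamics in clean and disordered spin-1 XXZ chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We investigate infinite-temperature spin transport in the nonintegrable $S=1$ XXZ chain at strong easy-axis anisotropy $\Delta$, where the evidence for diffusion has so far been numerical or perturbative. We show that the limit $\Delta\to\infty$ conserves two words in a free group and is therefore strongly fragmented. From this structure we prove that the spatial variance of spin correlations obeys $\Sigma(t)^2\le c\,[t+(1+W)t^2/\Delta]$ in the infinite chain, for all times, all $\Delta\ge1$, and random fields of any strength $W$. Thus the Drude weight of the clean chain is $O(1/\Delta)$, and transport in the Ising limit is at most diffusive at all times. In this limit we further prove that the variance of the transferred magnetization grows at most as the square root of the transfer variance of an emergent charge. Normal spin diffusion can then survive only if that charge is ballistic. Finally, we prove that no conserved quantity of finite range overlaps with its current.

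## I. Introduction

Deriving transport laws from unitary dynamics is a long-standing aim of many-body theory [1]. Integrable models are the best understood. For the easy-axis spin-1/2 XXZ chain, kinetic theory predicts a diffusion constant that stays nonzero as $\Delta\to\infty$ [2], and the spatial variance has recently been bounded between multiples of $t$ and $t\log^2t$ [3]. These results rest on integrability.

Much less is known for the spin-1 chain. Richter, Casper, Brenig, and Steinigeweg [4] found several signatures of diffusion at $\Delta=1.5$ on up to 18 sites, and concluded that high-temperature transport is diffusive at strong anisotropy. Projection-operator perturbation theory suggests $D\propto1/\Delta$ [5], and higher-spin chains have also been simulated with tensor networks [6]. Rigorous work excludes extra local conservation laws in spin-1 chains [7], but gives no upper bound on transport. To our knowledge, no rigorous bound of diffusive form has been available for this model.

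Slow dynamics can also result from a conserved pattern, or irreducible string [8]. Such patterns have been described by words in a group [9] and by walks on trees [10], and they yield statistically localized integrals of motion [11]. They are expected to produce tracer-like motion with a doubled dynamical exponent [12,13]. The closest precedent for our work is the "folded" spin-1/2 chain at $\Delta=\infty$ [14]. There, kinetic arguments and simulations indicate subdiffusion once suitable perturbations are added [15,16].

In this paper we show that the spin-1 chain has hidden patterns of its own, although its Ising limit creates and destroys nonzero spins. We then turn the pattern and tracer ideas of Refs. [11–13] into inequalities for the exact quantum dynamics. They hold in the thermodynamic limit and require no hydrodynamic assumption.

Sections II and III define the model and the observables. Section IV develops the method, Sec. V contains the transport results, and Sec. VI concludes. Two longer derivations are given in appendices.

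## II. Model

We consider spin-1 operators and the Hamiltonian

$$
\mathcal H=\sum_l T_l+\Delta E+\sum_l h_lS^z_l,\qquad T_l=S^x_lS^x_{l+1}+S^y_lS^y_{l+1},\qquad E=\sum_lS^z_lS^z_{l+1}. \tag{1}
$$

Here $\Delta\ge1$, and the $h_l\in[-W,W]$ are independent and identically distributed. The clean chain is $W=0$. We put

$$\varepsilon=(1+W)/\Delta .$$

Basis states are labeled by $m_l\in\{-1,0,1\}$, and $M=\sum_lm_l$. On an open chain of $L$ sites we set $m_0=m_{L+1}=0$.

Decompose $T_l=\sum_{|n|\le3}T_{l,n}$ with $[E,T_{l,n}]=nT_{l,n}$. Each $T_{l,n}$ acts on sites $l-1,\dots,l+2$. The Ising limit is governed by

$$
\mathcal H_\infty=\sum_lT_{l,0}+\sum_lh_lS^z_l . \tag{2}
$$

The notation $\Delta=\infty$ refers to this Hamiltonian, with $\varepsilon=0$.

In the interaction picture with respect to the diagonal terms, both Hamiltonians consist of bounded four-site terms. The Lieb–Robinson bound [17] therefore holds with constants independent of $\Delta$ and $W$. Since the terms with $n\ne0$ oscillate as $e^{in\Delta t}$, the $S^z$ correlations of (1) converge to those of (2) at each fixed time.

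The process $(m_l,m_{l+1})\to(m_l+1,m_{l+1}-1)$ conserves $E$ exactly when $m_{l-1}-m_l+m_{l+1}-m_{l+2}=1$. With $s=\pm$, $\bar s=-s$, and arbitrary $a$, the allowed moves are thus

$$
a\,0\,s\,a\leftrightarrow a\,s\,0\,a,\qquad s\,0\,0\,0\leftrightarrow s\,s\,\bar s\,0,\qquad 0\,0\,0\,s\leftrightarrow0\,\bar s\,s\,s . \tag{3}
$$

Each has matrix element 1.

## III. Observables

We write $\langle A\rangle$ for the normalized trace and $\|A\|^2=\langle A^\dagger A\rangle$, both averaged over disorder. Diagonal operators are functions of independent, uniformly distributed spins, and $\|\cdot\|_p$ is their $L^p$ norm. The letter $c$ denotes positive constants that may change between lines but do not depend on $L$, $t$, $\Delta$, or $W$.

### A. Current autocorrelations and transport coefficients

Let $A=\sum_la_l$ be conserved, with a local diagonal density. Its local, traceless current is defined by $\partial_ta_l=j^A_{l-1}-j^A_l$. On the infinite chain, let

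$$
K_A(t)=\sum_l\langle j^A_l(t)j^A_0\rangle,\qquad \Gamma_A(t)=\int_0^t\!\!\int_0^tK_A(s-s')\,ds\,ds',\qquad \mathcal D_A=\lim_{t\to\infty}\frac{\Gamma_A(t)}{t^2}. \tag{4}
$$

As $K_A$ is positive definite, the Drude weight $\mathcal D_A$ exists and $\sqrt{\Gamma_A}$ is subadditive in $t$. The time-dependent spin diffusion coefficient is $D(t)=\chi^{-1}\int_0^tK_M(s)\,ds$, with $\chi=2/3$.

### B. Spin density correlations

Let $C_l(t)=\langle S^z_l(t)S^z_0\rangle$, with Fourier transform $C_q(t)$. The continuity equation gives

$$
\Sigma(t)^2=\frac1\chi\sum_ll^2C_l(t)=\frac{\Gamma_M(t)}{\chi}=2\int_0^tD(s)\,ds . \tag{5}
$$

We also use the variance of the charge transferred across one bond,

$$V_A(t)=\Big\|\int_0^tj^A_0(s)\,ds\Big\|^2 .$$

Again by continuity,

$$V_M(t)=\frac1\pi\int_{-\pi}^{\pi}\frac{\chi-\mathrm{Re}\,C_q(t)}{2-2\cos q}\,dq .$$

We speak of *normal diffusion* with constant $D>0$ if $C_{k/\sqrt t}(t)\to\chi e^{-Dk^2}$ for every $k$. This is the scaling form behind the Gaussian profiles and exponentially decaying modes of Ref. [4]. The integrand above is nonnegative, so Fatou's lemma then gives

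$$
\liminf_{t\to\infty}V_M(t)/\sqrt t\ \ge\ 2\chi\sqrt{D/\pi}. \tag{6}
$$

## IV. Analytical approach

### A. Conserved words

Let $\mathbb F$ be the free group on $g_+,g_-$. Its elements are words in $g_\pm^{\pm1}$ in which adjacent inverse letters have been cancelled, and $|u|$ is the length of such a reduced word. To each bond we assign two letters,

$$
\xi_l=\begin{cases}1,&m_l=0,\\ g_s,&m_l=s,\ m_{l+1}\ne\bar s,\\ g_{\bar s}^{-1},&m_l=s,\ m_{l+1}=\bar s,\end{cases}
\qquad
\zeta_l=\begin{cases}1,&m_lm_{l+1}=0,\\ g_{(-)^l},&m_lm_{l+1}=1,\\ g_{(-)^{l+1}}^{-1},&m_lm_{l+1}=-1.\end{cases} \tag{7}
$$

**Theorem 1.** *On an open chain, $\mathcal H_\infty$ conserves the reduced words $w=\xi_1\cdots\xi_L$ and $\tilde w=\zeta_1\cdots\zeta_L$.*

*Proof.* A move on sites $l,l+1$ changes only the letters $l-1,l,l+1$. Write $g=g_{(-)^{l-1}}$ and $g'=g_{(-)^l}$. The products of these three letters agree before and after each move:

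| Move | Product of the $\xi$ | Product of the $\zeta$ |
|---|---|---|
| $00s0\leftrightarrow0s00$ | $g_s=g_s$ | $1=1$ |
| $s0ss\leftrightarrow ss0s$ | $g_s^2=g_s^2$ | $g=g$ |
| $\bar s0s\bar s\leftrightarrow\bar ss0\bar s$ | $g_{\bar s}g_{\bar s}^{-1}=g_s^{-1}g_s$ | $g'^{-1}=g'^{-1}$ |
| $s000\leftrightarrow ss\bar s0$ | $g_s=g_sg_{\bar s}^{-1}g_{\bar s}$ | $1=gg^{-1}$ |
| $000s\leftrightarrow0\bar sss$ | $1=g_s^{-1}g_s$ | $1=g^{-1}g$ |

Moves at the ends are included, because $\xi_0=\zeta_0=1$. ∎

Define homomorphisms $\alpha,\eta:\mathbb F\to\mathbb Z$ by $\alpha(g_\pm)=\pm1$ and $\eta(g_\pm)=1$. Then $\alpha(\xi_l)=m_l$ and $\eta(\zeta_l)=m_lm_{l+1}$. Hence $w$ carries the magnetization and $\tilde w$ carries the Ising energy. The other two combinations are emergent local charges,

$$
Y=\eta(w)=\sum_l\big[m_l^2(1-m_{l+1}^2)+m_lm_{l+1}\big],\qquad
E'=\alpha(\tilde w)=\sum_l(-1)^lm_l^2m_{l+1}^2 . \tag{8}
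$$

Unlike $M$, the charge $Y$ has a nonzero mean density, $\rho=2/9$.

### B. Typical words

Write $w(x,y)=\xi_{x+1}\cdots\xi_y$ and $w_x=w(0,x)$. As $y$ grows, $w(x,y)$ walks on the Cayley tree of $\mathbb F$, so it passes through every prefix of its final value. Let $\kappa(u,u')$ be the number of letter pairs cancelled in the product $uu'$.

**Lemma 1.** *There is $\theta<1$ such that, for any $u\in\mathbb F$ and conditionally on $m_1,\dots,m_{x+1}$,*

$$
\Pr[w(x,y)=u]\le c\,\theta^{y-x},\qquad \Pr[\kappa(u,w(x,y))\ge k]\le c\,\theta^k . \tag{9}
$$

*Proof.* Group the letters into blocks of three. Condition also on the spins at the ends of the blocks and on those beyond the last full block. The block products are then independent. The first probability is a matrix element of a product of convolution operators on $\ell^2(\mathbb F)$, each of norm at most 1.

If both end spins of a block vanish, its product takes each of the values $1,g_+,g_-$ with probability at least $2/9$. Convolution with $\delta_1+\delta_{g_+}+\delta_{g_-}$ is the off-diagonal block of the adjacency operator of the 3-regular tree, whose norm is $2\sqrt2$ [18]. Such a block therefore has norm at most $(4\sqrt2+3)/9<1$. For every second block, this event occurs independently with probability at least $1/9$. Averaging proves the first bound.

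If $\kappa\ge k$, then $w(x,z)$ equals the inverse of the last $k$ letters of $u$ for some $z\ge x+k$. Summing the first bound over $z$ proves the second. ∎

In particular, each sector of fixed $w$ occupies at most a fraction $c\,\theta^L$ of the Hilbert space. The fragmentation is strong.

### C. An almost conserved dipole moment

The total spin current of an open chain is the time derivative of $P=\sum_llm_l$. We compare $P$ with the dipole moment of the word. For a reduced word $u=u_1\cdots u_n$, put $\psi(u)=\sum_kk\,\alpha(u_k)$. Separating the $\kappa=\kappa(u,u')$ cancelled letters from each factor gives

$$
|uu'|=|u|+|u'|-2\kappa,\qquad
\big|\psi(uu')-\psi(u)-\psi(u')-|u|\,\alpha(u')\big|\le c\,\kappa\,\big(\kappa+|\alpha(u')|\big). \tag{10}
$$

Let $\nabla_lf$ denote the change of $f$ when $m_l$ is replaced by an independent copy.

**Lemma 2.** *There is $v>0$ such that $\big\||w_x|-vx\big\|_p\le c_p\sqrt x$ for all $2\le p<\infty$. Moreover, $F_x=\sum_{l\le x}lm_l-\psi(w_x)/v$ satisfies*

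$$
\|\nabla_lF_x\|\le c\sqrt x,\qquad \|F_x\|\le c\,x . \tag{11}
$$

*Proof.* For functions of independent variables, Burkholder's martingale inequality [19] and Minkowski's inequality give

$$
\|f-\langle f\rangle\|_p^2\le c_p\sum_l\|\nabla_lf\|_p^2 . \tag{12}
$$

Only $l\le x+1$ matters here. For $l\le x$, write $w_x=w_lr$ with $r=w(l,x)$. Resampling $m_l$ changes only the factors $\xi_{l-1}\xi_l$ of $w_l$. Let $\bar\kappa$ be 1 plus the sum of $\kappa(w_l,r)$ before and after resampling. By Lemma 1, every moment of $\bar\kappa$ is bounded uniformly. For $l=x+1$ only the last letter changes, and the estimates below hold with $r=1$ and $\bar\kappa=1$.

By (10), $|w_x|$ changes by at most $c\bar\kappa$. Hence (12) bounds its fluctuations by $c_p\sqrt x$.

On an infinite sequence of spins, the means $d_x=\langle|w_x|\rangle$ obey $0\le d_x+d_y-d_{x+y}\le c$. Fekete's lemma gives $|d_x-vx|\le c$ for some $v$. The convention $m_{L+1}=0$ alters just one letter. At most $5^k$ words have length at most $k$, so $\Pr[|w_x|\le k]\le c\,5^k\theta^x$. This shows $v>0$.

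Applying (10) to $w_{l-2}(\xi_{l-1}\xi_l)$ and then to $w_lr$, with $w_{-1}=w_0=1$, yields

$$
|\nabla_lF_x|\le c\Big(\big||w_{l-2}|-vl\big|+\bar\kappa^2+\bar\kappa\,|\alpha(r)|\Big).
$$

Since $\alpha(r)$ is a sum of independent spins, $\|\alpha(r)\|_4\le c\sqrt x$. Hölder's inequality proves the first part of (11). Spin reversal gives $\langle F_x\rangle=0$, and (12) proves the second part. ∎

We thus have

$$P=\Phi+F,\qquad \Phi=\psi(w)/v,\qquad F=F_L .$$

The norm of $P$ is of order $L^{3/2}$, while that of $F$ is only $O(L)$. At $\Delta=\infty$, $\Phi$ is exactly conserved. At finite anisotropy it changes slowly.

**Lemma 3.** *On an open chain, $\|P(t)-P\|\le cL(1+\varepsilon t)$.*

*Proof.* By (11), it suffices to prove this bound for $\Phi$ and $\Delta<\infty$.

Let $X=\sum_lX_l$, where the $X_l$ have bounded range, have operator norm at most $b$, and commute with $M$. We claim that

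$$
\|[X,\Phi]\|^2=3^{-L}\sum_{m,m'}|X_{mm'}|^2\,[\Phi(m)-\Phi(m')]^2\le c\,b^2L^2 . \tag{13}
$$

For $m\ne m'$ we have $|X_{mm'}|\le cb$. A nonzero element requires that $m$ and $m'$ differ within one of $O(L)$ windows of bounded size and have equal magnetization. The change of $P$ is then bounded. The change of $F$ is a sum of a bounded number of single-site changes, each of mean square $O(L)$ by (11). This proves (13).

We now use a finite-depth form of the Schrieffer–Wolff transformation [20],

$$
U=\prod_{i=0}^3e^{G_i/\Delta},\qquad G_i=\sum_{l\equiv i\ (\mathrm{mod}\ 4)}\ \sum_{n\ne0}\frac{T_{l,n}}{n}.
$$

Each $G_i$ is a sum of anti-Hermitian terms with disjoint supports. Conjugation by $U$ therefore enlarges supports by a bounded amount. Also, $\sum_i[G_i,E]=-\sum_{l,n\ne0}T_{l,n}$. Taylor expansion of each conjugated local term gives

$$U\mathcal HU^\dagger=\Delta E+\mathcal H_\infty+X,$$

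where $X$ is of the above form with $b\le c\varepsilon$.

Set $\tilde\Phi=U^\dagger\Phi U$. Since $\Phi$ commutes with $E$ and $\mathcal H_\infty$, Eq. (13) gives

$$
\|\tilde\Phi-\Phi\|\le\sum_i\frac{\|[G_i,\Phi]\|}{\Delta}\le\frac{cL}{\Delta},\qquad \|[\mathcal H,\tilde\Phi]\|=\|[X,\Phi]\|\le c\,\varepsilon L .
$$

Hence $\|\Phi(t)-\Phi\|\le cL/\Delta+c\,\varepsilon Lt$. ∎

## V. Results

We first treat finite anisotropy and disorder together, and then examine the Ising limit more closely.

### A. Clean and disordered model at strong anisotropy

**Theorem 2.** *There is an absolute constant $c$ such that, for all $1\le\Delta\le\infty$, $W\ge0$, and $t\ge0$, the infinite chain obeys*

$$
\boxed{\ \Sigma(t)^2\le c\Big(t+\frac{1+W}{\Delta}\,t^2\Big)\ } \tag{14}
$$

*In particular, $\mathcal D_M\le c(1+W)/\Delta$. At $\Delta=\infty$ one also has $\Gamma_E(t)\le ct$, so that $\mathcal D_M=\mathcal D_E=0$.*

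*Proof.* Let $K^{(L)}(s)=\langle j(s)j\rangle$ for the total spin current $j$ of an open chain. For large $L$,

$$
\big|K^{(2L)}(s)-K^{(L)}(s)-L\,K_M(s)\big|\le cL^2e^{c|s|-L/c}. \tag{15}
$$

To see this, evolve each $j_l$ using only the sites within distance $L/4$ of $l$. By the Lieb–Robinson bound, the error in operator norm is at most $ce^{c|s|-L/c}$. The approximant correlates only with currents that touch its support. After disorder averaging, its contribution is the same for all $l$ farther than $L/4+2$ from both ends, and it approximates $K_M(s)$. The two chains have identical end contributions and differ by $L$ bulk terms. This gives (15).

Now integrate over both times, as in (4). The double integral of $K^{(L)}$ is $\|P(t)-P\|^2\ge0$. Choose $L=\lceil c_0t\rceil$, with an absolute constant $c_0$ so large that the error is bounded for $t\ge1$. Then

$$
\chi\,\Sigma(t)^2\le\frac1L\,\|P(t)-P\|^2_{\text{chain of }2L\text{ sites}}+c . \tag{16}
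$$

Lemma 3 gives $\Sigma(t)^2\le ct(1+\varepsilon t)^2$. For $t\le1$ this bound follows from $\Sigma(t)^2\le ct^2$.

For general $t$, put $n=\max(1,\lceil\varepsilon t\rceil)$. Subadditivity gives $\Sigma(t)^2\le n^2\,\Sigma(t/n)^2\le cnt$, which is (14).

For the Ising energy at $\Delta=\infty$, replace $(\xi,\alpha)$ by $(\zeta,\eta)$ and $P$ by $\sum_llm_lm_{l+1}$. A block with vanishing end spins now takes each of three values $1,g_s,g_{\bar s}^{-1}$ with probability at least $2/9$, so Lemma 1 is unchanged. Translation by one site only exchanges $g_+$ and $g_-$, which preserves lengths. The charges $m_lm_{l+1}$ are bounded, centered, and independent unless adjacent. Hence Lemma 2 holds after subtracting the mean of $F_x$. Conservation of $\tilde w$ and the argument for (16) give $\Gamma_E(t)\le ct$. ∎

Thus $\Sigma(t)^2/(2t)$, one of the quantities monitored in Ref. [4], stays below a fixed constant up to times of order $\Delta/(1+W)$.

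The bound also controls the conductivity. Let $\hat K(d\omega)$ be the spectral measure of $K_M$, which is proportional to the high-temperature limit of $T\,\mathrm{Re}\,\sigma(\omega)\,d\omega$. Evaluating $\Gamma_M(t)=\int4\omega^{-2}\sin^2(\omega t/2)\,\hat K(d\omega)$ at $t=1/\Omega$ gives

$$
\hat K([-\Omega,\Omega])\le c\,(\Omega+\varepsilon). \tag{17}
$$

At any frequency resolution coarser than $\varepsilon$, the apparent dc value of $T\sigma$ is therefore bounded uniformly.

### B. Ising limit

#### 1. Density dynamics

At $\Delta=\infty$, magnetization can cross a bond only by sliding the word along the chain. Sliding it by $n$ sites transfers about $\rho n$ units of $Y$, but only about $\sqrt n$ units of $M$. The next theorem makes this precise, with no assumption on how the displacement is correlated with the word.

**Theorem 3.** *Let $\Delta=\infty$ and $W\ge0$.*

*(a) For all $t\ge0$,*

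$$
V_M(t)\le c\big(1+\sqrt{V_Y(t)}\big),\qquad V_Y(t)\le c(1+t). \tag{18}
$$

*(b) Normal spin diffusion with constant $D$ requires $D\le c\sqrt{\mathcal D_Y}$.*

*(c) If $\mathcal D_Y=0$, then $V_M(t)=o(\sqrt t)$ and $\Sigma(t)^2=o(t)$.*

*Proof.* On an open chain, draw a pair of configurations $(m,m')$ with probability $3^{-L}|\langle m'|e^{-i\mathcal H_\infty t}|m\rangle|^2$, averaged over disorder. Denote this expectation by $\mathbb E$. Both marginals are uniform, and $w(m)=w(m')$. For diagonal $f$,

$$\|f(t)-f\|^2=\mathbb E\,(\delta f)^2,\qquad \delta f=f(m')-f(m).$$

Fix a cut $x$ and put $M_z=\alpha(w_z)$, $Y_z=\eta(w_z)$. In the configuration $m$, define

$$
B_n=\max_{|z-x|\le n}\big(|M_z-M_x|+|Y_z-Y_x-\rho(z-x)|\big),\qquad Z_R=\sup_{n\ge0}\Big(B_n^2-\frac{n^2}R\Big).
$$

Splitting each sum into even and odd terms gives sums of independent, bounded, centered variables, up to one boundary term. Doob's maximal inequality then yields $\mathbb EB_n^6\le cn^3$ for $n\ge1$. It follows that

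$$
\mathbb EZ_R\le cR\qquad(R\ge1). \tag{19}
$$

Indeed, the range $n\le R$ contributes at most $\mathbb EB_R^2\le cR$. The range $2^iR<n\le2^{i+1}R$ contributes at most

$$
\mathbb E\big(B_{2^{i+1}R}^2-4^iR\big)_+\le\frac{\mathbb EB_{2^{i+1}R}^6}{(4^iR)^2}\le c\,2^{-i}R .
$$

Let $\kappa=\kappa(w_x,w(x,L))$, evaluated in $m'$. Its moments are bounded by Lemma 1. Deleting the last $\kappa$ letters of $w_x(m')$ leaves a prefix of the common word $w$. This prefix equals $w_z(m)$ for some $z$. With $n=|z-x|$, we obtain

$$
|\delta M_x|\le B_n+\kappa,\qquad \big|\delta|w_x|\big|\le n+\kappa,\qquad \rho n\le|\delta Y_x|+B_n+\kappa . \tag{20}
$$

Square the last inequality and insert $B_n^2\le Z_R+n^2/R$ with $R=6/\rho^2$. This gives

$$
\mathbb En^2\le c\,\big(1+\mathbb E(\delta Y_x)^2\big). \tag{21}
$$

The first inequality in (20) similarly gives $\mathbb E(\delta M_x)^2\le c\,(R+\mathbb En^2/R)$ for every $R\ge1$. Choose $R=1+\sqrt{\mathbb En^2}$ and send both ends of the chain to infinity. This proves the first part of (18).

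Next consider $\bar Y=\ell^{-1}\sum_{z=x}^{x+\ell-1}Y_z$. The variance of $\bar Y-Y_x$ is at most $c\ell$, so

$$
\|Y_x(t)-Y_x\|\le c\sqrt\ell+\|\bar Y(t)-\bar Y\| .
$$

Since $\|\partial_t\bar Y\|\le c/\sqrt\ell$, the choice $\ell=\lceil1+t\rceil$ completes (a).

For a sharper estimate, divide $[0,t]$ into intervals of fixed length $\tau$:

$$
\|\bar Y(t)-\bar Y\|\le\frac t\tau\,\|\bar Y(\tau)-\bar Y\|+\frac{c\tau}{\sqrt\ell}.
$$

By locality, $\ell\,\|\bar Y(\tau)-\bar Y\|^2\to\Gamma_Y(\tau)$ as $\ell\to\infty$. Take $\ell=\lceil bt\rceil$ with $b>0$, let $t\to\infty$, and then let $\tau\to\infty$. We find

$$
\limsup_{t\to\infty}\frac{\|Y_x(t)-Y_x\|^2}{t}\le c\Big(b+\frac{\mathcal D_Y}b\Big). \tag{22}
$$

This holds for $V_Y$ in the infinite chain, and for any sequence of open chains containing the $\ell$ averaging sites. Optimizing over $b$ and using (a) gives

$$\limsup_{t\to\infty}V_M(t)/\sqrt t\le c\,\mathcal D_Y^{1/4}.$$

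Together with (6), this proves (b) and the first part of (c). The second part of (c) is derived in Appendix A. ∎

Magnetization and $Y$ therefore cannot both diffuse normally. If $V_Y(t)=O(t^{1/2})$, as for a diffusive charge, then $V_M(t)=O(t^{1/4})$. This corresponds to a dynamical exponent of at least 4.

#### 2. Current dynamics

It remains to ask whether $Y$ can be ballistic. The standard mechanism is a conserved quantity that overlaps with the current and gives a positive Mazur bound [21]. Such a quantity exists in the folded spin-1/2 chain [14,16]. For spin 1 there is none of finite range.

**Theorem 4.** *Let $W=0$. Let $Q$ be a translation-invariant sum of terms of arbitrary finite range that commutes with $\mathcal H_\infty$ on all sufficiently long rings. Then $\lim_{L\to\infty}\langle Q\,j^A_0\rangle=0$ for $A=M,Y,E$.*

The proof uses both conserved words and is given in Appendix B.

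#### 3. Intermediate summary

Spin transport in the Ising limit is at most diffusive. It is strictly subdiffusive unless $\mathcal D_Y>0$, and in the clean chain no finite-range conservation law can produce such a Drude weight. We therefore expect $\mathcal D_Y=0$. We have not proved this, because Theorem 4 does not cover conserved quantities of unbounded range.

## VI. Conclusion

We have identified two conserved free-group words in the Ising limit of the spin-1 XXZ chain. They lead to the bound (14), which holds for the original nonintegrable Hamiltonian, with or without random fields. This establishes the upper half of diffusive scaling up to times of order $\Delta/(1+W)$, and at all times in the Ising limit.

The same structure limits how far the normal diffusion observed at $\Delta=1.5$ [4] can be extrapolated. At $\Delta=\infty$, magnetization and the emergent charge $Y$ cannot both diffuse.

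Our constants are not optimized, so the results neither test nor contradict the numerical value of $D$ at $\Delta=1.5$. They also do not prove that a finite, positive diffusion constant exists at fixed $\Delta<\infty$. That question and the vanishing of $\mathcal D_Y$ remain open.

## Appendix A: Vanishing of the diffusion coefficient

Assume $\Delta=\infty$ and $\mathcal D_Y=0$. By (16), we must show that $\mathbb E(\delta P)^2=o(L^2)$ on a chain of length $L=2\lceil c_0t\rceil$. Conservation of $\Phi$ gives $\delta P=\delta F$.

Fix $k$ and cut the chain at $x_i=\lfloor iL/k\rfloor$. Repeated use of (10) and Lemma 1 gives

$$
F=\sum_{i=0}^{k-1}F^{(i)}+\sum_{i=1}^{k-1}\Big(x_i-\frac{|w_{x_i}|}v\Big)\big(M_{x_{i+1}}-M_{x_i}\big)+O_k(\sqrt L), \tag{A1}
$$

with the error measured in $L^2$. Here $F^{(i)}$ is the function of Lemma 2 built from the letters of block $i$.

The $F^{(i)}$ have zero mean, have norm at most $cL/k$, and are independent unless adjacent. The first sum therefore has norm at most $cL/\sqrt k$, in both $m$ and $m'$.

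Each factor in the second sum is $O(\sqrt L)$ in $L^8$, by Lemma 2 and (12). At the interior cuts, Eq. (22) applies for every sufficiently small $b$, so $\mathbb E(\delta Y_{x_i})^2=o(L)$. By (20), (21), and the bound on $\delta M_x$ that follows them, the change of each factor is $o(\sqrt L)$ in $L^2$. By interpolation it is also $o(\sqrt L)$ in $L^4$. Hölder's inequality shows that the second sum changes by $o(L)$ in $L^2$.

Thus $\limsup\mathbb E(\delta P)^2/L^2\le c/k$. Letting $k\to\infty$ completes the proof of Theorem 3(c). ∎

## Appendix B: Absence of local Mazur bounds

We may take $Q$ Hermitian and the ring length even. Label the charges $(A^1,A^2,A^3,A^4)=(M,Y,E,E')$, with densities $a^i_x$. Consider the classical Gibbs states

$$p_\lambda(m)\propto\exp\sum_i\lambda_iA^i(m).$$

They have strictly positive $3\times3$ transfer matrices. Their correlations therefore decay exponentially, and

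$$f(\lambda)=\lim_{L\to\infty}L^{-1}\ln\mathrm{Tr}\,e^{\sum_i\lambda_iA^i}$$

is convex and real analytic. The mean densities are $f_i=\partial_if$.

**Step 1: A divergence-free flow.** Put $\phi(m,m')=\mathrm{Im}\,Q_{mm'}$ if $m,m'$ are related by a move (3), and $\phi=0$ otherwise. This function is antisymmetric. The diagonal of $[Q,\mathcal H_\infty]=0$ gives $\sum_{m'}\phi(m,m')=0$.

Let $\tau^i_x(m,m')$ be the amount of $A^i$ that a move carries from $x$ to $x+1$. Then $(j^{A^i}_x)_{m'm}=-\mathrm i\,\tau^i_x(m,m')$. Since $p_\lambda$ is unchanged by moves,

$$
\mathrm{Tr}\big(p_\lambda Qj^{A^i}_x\big)=\langle I^i_x\rangle_\lambda,\qquad I^i_x(m)=\sum_{m'}\phi(m,m')\,\tau^i_x(m,m').
$$

The $I^i_x$ are bounded local functions. Let $J_i(\lambda)$ be their infinite-volume mean per site. It is analytic in $\lambda$, and we must show that $J_i(0)=0$.

**Step 2: Constraints from the words.** Cut the ring at a bond and read off $w$. A move that straddles the cut replaces an initial factor $y$ and a final factor $z$ of $w$ by $y'$ and $z'$. By the table in Theorem 1, $zy=z'y'$. Hence $w\to gwg^{-1}$ with $g=y'y^{-1}$. The amounts of $M$ and $Y$ that cross the cut are $\alpha(g)$ and $\eta(g)$. All other moves leave $w$ unchanged and carry nothing across.

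After a closed sequence of moves, the accumulated $g$ commutes with $w$. Commuting elements of a free group are powers of a common element. Therefore $\alpha(g)\,Y=\eta(g)\,M$.

A divergence-free flow on a finite graph is a linear combination of cycles, and $p_\lambda$, $M$, and $Y$ are constant on each cycle. It follows that $\langle YI^1_x-MI^2_x\rangle_\lambda=0$. Divide by $L$ and use the law of large numbers. Repeating the argument with $\tilde w$, we obtain

$$
f_2J_1=f_1J_2,\qquad f_4J_3=f_3J_4 . \tag{B1}
$$

**Step 3: Reciprocity.** We need the Onsager-type relation known from stochastic lattice gases [22],

$$
\partial_kJ_i=\partial_iJ_k . \tag{B2}
$$

To derive it here, note that $\mathcal Gh(m)=\sum_{m'}\phi(m,m')[h(m')-h(m)]$ is antisymmetric in $L^2(p_\lambda)$, and that $\mathcal Ga^i_x=I^i_{x-1}-I^i_x$. Thus, also in infinite volume,

$$
\mathrm{Cov}_\lambda(I^i_{x-1}-I^i_x,\ a^k_y)=-\mathrm{Cov}_\lambda(a^i_x,\ I^k_{y-1}-I^k_y).
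$$

Multiply by $x-y$, sum over $x$, and average over the two sublattices of $y$. Summation by parts gives (B2).

**Step 4: A common velocity.** On the dense open set where all $f_i\ne0$, Eq. (B1) allows us to write $J_i=uf_i$ for $i=1,2$ and $J_k=\tilde uf_k$ for $k=3,4$. Let $\mathcal X=f_2\partial_1-f_1\partial_2$. Contracting $\partial_k(uf_i)=\partial_i(\tilde uf_k)$ with $(f_2,-f_1)$ gives $(u-\tilde u)\mathcal Xf_k=f_k\,\mathcal X\tilde u$. Hence

$$
(u-\tilde u)\,\Theta=0,\qquad\Theta=f_4\,\mathcal Xf_3-f_3\,\mathcal Xf_4 .
$$

The analytic function $\Theta$ is not identically zero. To see this, fix $\lambda_3=0$ and $\lambda_4=1$. Here $f_4>0$, because $f$ is even, convex, analytic, and nonconstant in $\lambda_4$.

The two polarized states and the Néel state give $f\ge\max(|\lambda_1|+\lambda_2,-\lambda_2)$. High level sets of $f$ in the $(\lambda_1,\lambda_2)$ plane are therefore closed convex curves, with nonzero tangent vector $\mathcal X$. If $\Theta\equiv0$, then $f_3/f_4$ is constant on each curve. But $f_3\to1$ along the positive $\lambda_1$ axis, where the state becomes polarized. Along the negative $\lambda_2$ axis all bonds become antiparallel, and $f_3\to-1$. This is a contradiction.

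Consequently $u=\tilde u$ on a dense set. The gradient of $f$ never vanishes, since $f_2-f_3$ is the positive mean density of

$$N=Y-E=\sum_lm_l^2(1-m_{l+1}^2).$$

By continuity, $J=u\nabla f$ everywhere, with $u$ smooth. Equation (B2) now says that $\nabla u$ is parallel to $\nabla f$. Thus $u$ is constant along curves on which $f$ is constant.

**Step 5: Continuation to a frozen state.** Take $\lambda=(\mu,-\nu,\nu,0)$, so that the weight is $e^{\mu M-\nu N}$. The function $f$ decreases with $\nu$, and is even, strictly convex, and unbounded in $\mu$. The condition $f=\ln3$ therefore defines a continuous curve $\mu(\nu)\ge0$ that starts at $\lambda=0$ and is smooth for $\nu>0$.

Along this curve the transfer matrix has entries

$$\exp\big[\mu(a+a')/2-\nu(a^2-a'^2)^2/2\big],\qquad a,a'\in\{-1,0,1\}.$$

As $\nu\to\infty$, the state $0$ decouples with eigenvalue 1, while the leading eigenvalue becomes $2\cosh\mu$. Hence $2\cosh\mu(\nu)\to3$, the density of zeros tends to 0, and $f_1$ tends to a positive limit.

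Both sides of every move (3) contain a zero, so $J_1\to0$. Since $u=J_1/f_1$ is constant along the curve, it vanishes there, including at $\lambda=0$. Thus $J_i(0)=0$, which proves Theorem 4. ∎
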